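\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\nbhd}[1]{\mathfrak N(#1)}
\newcommand{\Kl}{\mathtt K}
\newcommand{\Mo}{\mathtt M}
\newcommand{\Se}{\mathtt S}
\DeclareMathOperator{\lk}{lk}

\title[Counting annuli of type $4$-$1$]{A short count of the type $4$-$1$ annuli in a genus two handlebody exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K30; Secondary 57K12, 20E05}

\begin{document}

\begin{abstract}
Koda, Ozawa and Wang proved that if the exterior of an atoroidal genus two handlebody-knot contains infinitely many non-characteristic annuli, then all but at most five are of type $4$-$1$, and that if it contains two, then at most one is. We give a short proof of this theorem. The first statement comes down to a normal form in the free group of rank two and one linking number. The second is proved without tangle diagrams.
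\end{abstract}
\maketitle

\section{Introduction}

Essential annuli and tori determine the JSJ decomposition of a $3$-manifold \cite{JS,Joh}, and they control much of its mapping class group. For an atoroidal genus two handlebody-knot, the essential annuli in the exterior are described by two classifications. Koda and Ozawa \cite{KO} sorted single annuli into types according to the position of their boundary on the handlebody, and Wang \cite{Wan} listed the possible JSJ decompositions. The least accessible annuli are those of type $4$-$1$. They come from the Eudave-Mu\~noz knots \cite{Eud}, which by Gordon and Luecke \cite{GL04} are the only hyperbolic knots with a non-integral toroidal surgery.

Koda, Ozawa and Wang \cite{KOW24} found that type $4$-$1$ is nevertheless the rule when the exterior has infinitely many essential annuli: at most five non-characteristic annuli are of another type. In a sequel \cite{KOW25}, which builds on this result and on Eudave-Mu\~noz's tangles, they show that at least four are. More recently, Valdez-S\'anchez \cite{VS} has studied the once-punctured Klein bottles behind these infinite families, by way of a classification of triples of primitive curves on a genus two handlebody.

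Here we give a simpler proof of the theorem of \cite{KOW24}. We keep its starting point. The boundaries of the separating annuli in the infinite family arise from one curve by twisting along two others, and an annulus is of type $4$-$1$ unless its boundary represents a power of a primitive element of the free group. In \cite[Sections 5.2--5.3]{KOW24} the resulting words are computed explicitly, using coordinates for arcs in a four-punctured sphere, and then examined case by case.

Our observation is that the words need not be computed. They have the form $gx^{pn}hy^{qn}$, and whatever $g$ and $h$ are, at most four of them are powers of primitive elements unless $g$ and $h$ can be absorbed into the powers of $x$ and $y$. In that one case we look, as \cite{KOW24} does, at the member of the family from which a letter disappears. A congruence between linking numbers then ends the proof. The whole argument is in Section~\ref{sub:K}, and it uses nothing about the structure of Eudave-Mu\~noz knots.

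The theorem has a second part, on exteriors with two non-characteristic annuli. Our proof of it rests on \cite{GL04}, as the original does. We replace the deformation of tangle diagrams by an argument on the boundary of the handlebody.

\section{Preliminaries and main result}

\subsection*{Handlebody-knots}
Throughout, $H\subset\sphere$ is a genus two handlebody and $E$ is its exterior. We assume that $(\sphere,H)$ is non-trivial and atoroidal, that is, $E$ is not a handlebody and contains no essential torus. Then $E$ is irreducible and $\partial$-irreducible. An essential annulus in $E$ is \emph{characteristic} if it is isotopic to one of the annuli of the JSJ decomposition, and \emph{non-characteristic} otherwise. Annuli are counted up to isotopy.

\subsection*{Koda--Ozawa classification}
An essential annulus $A\subset E$ is of \emph{type $4$-$1$} if the components of $\partial A$ are parallel in $\partial H$ and no compressing disk of $\partial H$ in $\sphere$ is disjoint from $A$. Such an annulus is separating. About the other types we need only that a non-separating annulus is of type $2$ or $3$-$3$, which gives the following.

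\begin{theorem}[{\cite[Theorem 3.3]{KO}}]\label{thm:KO}
If $A\subset E$ is a non-separating essential annulus, then some essential disk in $H$ is disjoint from $\partial A$. If neither component of $\partial A$ bounds a disk in $H$, this disk can be chosen to cut $H$ into two solid tori, each containing one component of $\partial A$.
\end{theorem}

\subsection*{Non-characteristic annuli}
The result we prove is \cite[Theorem 2.5]{KOW24}.

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $E$ contains infinitely many non-characteristic annuli, then all but at most five of them are of type $4$-$1$.
\item If $E$ contains exactly two non-characteristic annuli, then at most one of them is of type $4$-$1$.
\end{enumerate}
\end{theorem}

Part (i) is Theorem~\ref{thm:K}, and part (ii) consists of Theorems~\ref{thm:S} and~\ref{thm:M}. Examples attaining both bounds are given in \cite{KOW24}.

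\subsection*{Convention}
We work in the piecewise linear category. We write $\nbhd{\cdot}$ for a regular neighborhood, $[c]$ for the homology class of a curve $c$, and $H[c]$ for the result of attaching $2$-handles to $H$ along the components of $c\subset\partial H$. Linking number is regarded as a bilinear pairing $\lk\colon H_1(H)\times H_1(E)\to\mathbb Z$. A complete system of meridian disks $D_x,D_y$ of $H$ determines a basis $x,y$ of $\pi_1(H)$, and a curve in $\partial H$ \emph{reads} the cyclic word that records its crossings with these disks. A \emph{syllable} of a reduced word is a maximal subword that is a power of one letter.

\section{Number of essential annuli}\label{sec:number}

This section records the known list of non-characteristic annuli. It comes from Wang's classification \cite[Theorem 1.1, Corollary 1.3, Proposition 2.21]{Wan} and Johannson's theory \cite[Proposition 5.6, Corollary 10.10]{Joh}; we use the names given in the summary in \cite[Section 3]{KOW24}.

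Exactly one piece of the JSJ decomposition of $E$ has boundary of genus two. The others are Seifert fibered solid tori, adjacent only to that piece. Non-characteristic annuli are vertical annuli in fibered pieces, and they exist in just three situations. There are infinitely many in type $\Kl$, and two in each of types $\Mo$ and $\Se$.

\subsection{Type $\Kl$}\label{sub:descK}
Here $E=X\cup Y$, where $X$ is the orientable I-bundle over a once-punctured Klein bottle, $Y$ is a solid torus, and the vertical annulus $X\cap Y$ winds $r\geq2$ times around $Y$. We identify the base with the zero section. It contains a unique non-separating two-sided simple loop $\beta$. Its one-sided simple loops $\gamma_n$, $n\in\mathbb Z$, are obtained from a loop $\gamma_0$ meeting $\beta$ once by $n$ Dehn twists along $\beta$.

Let $A$ be the annulus over $\beta$ and $M_n$ the M\"obius band over $\gamma_n$. The non-characteristic annuli are $A$, which is non-separating, and the frontiers $A_n$ of the $\nbhd{M_n}$.

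Put $\partial A=l_1\cup l_2$ and $c_n=\partial M_n$. Then $\partial A_n$ consists of two copies of $c_n$, and $c_n$ meets each $l_i$ once. The twist along $\beta$ lifts to twists along $l_1$ and $l_2$. So if $k_1,k_2$ are the arcs into which $\partial A$ cuts $c_0$, then for suitable orientations there is a free homotopy in $\partial H$
\begin{equation}\label{eq:twist}
c_n\simeq k_1\,l_1^{\,n}\,k_2\,l_2^{\,n}.
\end{equation}

\subsection{Type $\Mo$}\label{sub:descM}
Here $E=X\cup Y_1\cup Y_2$, where $X$ is the orientable I-bundle over a once-punctured M\"obius band and the $Y_i$ are disjoint solid tori. The vertical annulus $X\cap Y_i$ winds $r_i\geq3$ times around $Y_i$; if $r_i$ were $2$, the I-fibration would extend over $Y_i$. The base contains two one-sided simple loops, which meet once. If $M,M'$ are the M\"obius bands over them, the non-characteristic annuli are the frontiers of $\nbhd M$ and $\nbhd{M'}$.

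Let $b_i$ be the core of the annulus $Y_i\cap H$. Cutting $\partial H$ along $b_1\cup b_2$ gives the four-punctured sphere $P=X\cap H$. The curves $c=\partial M$ and $c'=\partial M'$ lie in $P$ and meet in two points. Each cuts $P$ into two pairs of pants, each having one copy of $b_1$ and one of $b_2$ in its boundary, and $c$ and $c'$ pair these copies in the two different ways. Hence, for suitable orientations,
\begin{equation}\label{eq:sum}
[c]=[b_1]+[b_2],\qquad [c']=[b_1]-[b_2]\qquad\text{in }H_1(\partial H).
\end{equation}

\subsection{Type $\Se$}\label{sub:descS}
Here one of the Seifert fibered solid tori has exactly two frontier annuli, and both are non-separating in $E$. Let $A$ be one of them. Each of the two non-characteristic annuli lies in this solid torus, and its boundary consists of two copies of a component of $\partial A$.

\section{Type $4$-$1$ annuli}

\subsection{Eudave-Mu\~noz knots}
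The following known facts are used only for type $\Mo$.

\begin{theorem}\label{thm:EM}
Let $A\subset E$ be of type $4$-$1$ and let $c$ be a component of $\partial A$. Then $A$ cuts off a solid torus $U$ from $E$, and with $W=\overline{E-U}$ the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The curve $c$ winds twice around $U$.
\item The manifolds $H[c]$ and $W[c]$ are Seifert fibered over the disk with two exceptional fibers. In one of them the orders are $2$ and $s$, with $s\geq3$ odd. Dehn filling this one along the regular fiber of the other gives a manifold whose first homology has odd order $N<s$.
\item In some complete disk system of $H$, the curve $c$ reads $x^ey^f$, where $e,f$ are the orders of the exceptional fibers of $H[c]$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 3.3]{KO} and \cite{GL04}, the core of $U$ is an Eudave-Mu\~noz knot $k(\ell,m,n,p)$, and $H[c]\cup W[c]$ is its half-integral toroidal surgery, divided along the essential torus. This gives (a). Part (b) is read off from the Seifert invariants in \cite[Proposition 5.4]{Eud}, as restated in \cite[Lemma 3.1]{GL06}: the pair $(s,N)$ is $(|4mn-2m+1|,|2n-1|)$ if $p=0$, and $(|2m-1|,1)$ if $n=0$. Part (c) says that $c$ is a \emph{split Seifert circle}; it is deduced from \cite{GL04} in \cite[Section 2]{VS}.

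\subsection{Primitive elements}
As in \cite{KOW24}, we recognize annuli of type $4$-$1$ through the free group $\pi_1(H)$.

\begin{lemma}\label{lem:disk}
Let $A\subset E$ be an essential annulus whose boundary consists of two copies of a curve $c$. If $A$ is not of type $4$-$1$, then $c$ lies on a solid torus $V$ cut off from $H$ by an essential disk. In particular, $c$ represents a power of a primitive element of $\pi_1(H)$, namely the core of $V$.
\end{lemma}

\begin{proof}
By definition some compressing disk of $\partial H$ misses $A$. It lies in $H$, since $E$ is $\partial$-irreducible, and it cuts $H$ into one or two solid tori.
\end{proof}

\begin{lemma}[Cohen--Metzler--Zimmermann \cite{CMZ}]\label{lem:CMZ}
Suppose a reduced cyclic word in $x,y$ involves both letters and represents a power of a primitive element. Then the syllables in one of the letters all have exponent $1$, or all have exponent $-1$. The exponents of the syllables in the other letter have one sign and differ by at most $1$.
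\end{lemma}

This is stated in \cite{CMZ} for primitive elements; taking a power only repeats the cyclic word.

\section{Non-characteristic annuli}

\subsection{Types $\Mo$ and $\Se$}

\begin{theorem}\label{thm:S}
In type $\Se$, neither non-characteristic annulus is of type $4$-$1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:KO}, an essential disk in $H$ misses the boundary of the annulus $A$ of Section~\ref{sub:descS}. After an isotopy it misses both non-characteristic annuli.
\end{proof}

For type $\Mo$ we use the notation of Section~\ref{sub:descM}. The next lemma produces a disk that meets each $b_i$ once. Disks of this kind also play a central part in \cite{VS}, where they are found by a different method.

\begin{lemma}\label{lem:M}
Suppose the frontier of $\nbhd M$ is of type $4$-$1$. Then $H[c]$ is Seifert fibered over the disk with exceptional fibers of orders $2$ and $s$, where $s\geq3$ is odd. Moreover, there is a disk system $D_x,D_y$ in which $c$ reads $x^2y^s$, and $b_1,b_2$ read $xy^d,\,xy^{s-d}$ for some integer $d$.
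\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:EM} with $U=\nbhd M$. Cutting $X$ along $M$ leaves the product of a pair of pants and an interval, so $W[c]$ consists of $Y_1$ and $Y_2$ glued along an annulus. It has $b_1$ as a regular fiber, and its exceptional fibers have orders $r_1,r_2\geq3$. Therefore the piece with orders $2$ and $s$ is $H[c]$, and $c$ reads $x^2y^s$ in some disk system $D_x,D_y$.

In the corresponding basis of $H_1(H)$, write $[b_1]=(a,d)$. Then $[b_2]=(2-a,s-d)$ by \eqref{eq:sum}, and by Theorem~\ref{thm:EM}(b)
\begin{equation}\label{eq:N}
N=|as-2d|\ \text{ is odd and less than } s.
\end{equation}
So $a$ is odd. Exchanging $b_1$ and $b_2$ if necessary, we assume $a\geq1$.

Isotope $b_1\cup b_2$ in the complement of $c$ to meet $\partial D_x\cup\partial D_y$ minimally. Then each $b_i$ reads a reduced cyclic word, by the usual argument with Whitehead graphs. Indeed, cutting $\partial H$ along $\partial D_x\cup\partial D_y$ gives a sphere with four holes, which the arcs of $c$ join in a cycle. An arc of $b_i$ from a hole to itself would have the other three holes on one side, so it would cut off a bigon disjoint from $c$, against minimality.

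Since $r_i\geq3$, the annulus $X\cap Y_i$ is not of type $4$-$1$, by Theorem~\ref{thm:EM}(a). Hence $b_i$ represents a power of a primitive element. By Lemma~\ref{lem:CMZ}, it crosses each of the two disks in one direction only. It remains to show that $a=1$.

Suppose $a\geq3$. By \eqref{eq:N} we have $(a-1)s<2d<(a+1)s$, and so
\[
d>s,\qquad d>a,\qquad d/a<2s/3\leq s-1 .
\]
By Lemma~\ref{lem:CMZ}, every $x$-syllable of $b_1$ has exponent $1$, and every $y$-syllable has exponent at most $\lceil d/a\rceil\leq s-1$. Thus the word of $b_1$ contains neither $x^2$ nor $y^s$.

Now $\partial D_x\cup\partial D_y$ meets $c$, $b_2$ and $b_1$ in
\[
2+s,\qquad (a-2)+(d-s),\qquad a+d
\]
points, respectively, and the third number is the sum of the first two. Consider its arcs in a pair of pants bounded by $c$, $b_1$ and $b_2$. No arc has both ends on the same curve, because these would be crossings in opposite directions. By the count, no arc joins $c$ to $b_2$ either. So the $s+2$ arcs starting on $c$ run in parallel to $b_1$, and the word of $b_1$ contains a cyclic permutation of $x^2y^s$. Every such permutation contains $x^2$ or $y^s$, a contradiction.
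\end{proof}

\begin{theorem}\label{thm:M}
In type $\Mo$, at most one of the two non-characteristic annuli is of type $4$-$1$.
\end{theorem}

\begin{proof}
Suppose both are. By Lemma~\ref{lem:M} and \eqref{eq:sum}, we have $[c']=\pm(0,2d-s)$ in $H_1(H)$. By the same lemma applied to $M'$, we have $[c']=(2,s')$ in another basis, with $s'\geq3$ odd. So $[c']$ is a primitive class, and $|2d-s|=1$.

Thus $b_1,b_2$ form a basis of $H_1(H)$, and each meets $D_x$ once. It follows that $H[b_1]$ and $H[b_2]$ are solid tori and $H[b_1\cup b_2]$ is a ball. By Gordon's theorem \cite{Gor}, these conditions imply that $b_1,b_2$ are dual to a complete disk system. In other words, $H$ is the exterior of a rational tangle, with $b_1,b_2$ the meridians of the strings and $P$ the punctured boundary sphere.

Label the essential loops in $P$ by slopes in the usual way, with $\infty$ the loop that bounds a disk in $H$. Attaching a $2$-handle along the loop of slope $m/n$ gives the exterior of the $2$-bridge link with fraction $m/n$. By Lemma~\ref{lem:M}, the links given by $c$ and $c'$ are the $(2,s)$- and $(2,s')$-torus knots, up to mirror image. By Schubert's classification \cite{Sch}, their slopes are therefore $k\pm1/s$ and $k'\pm1/s'$ with $k,k'\in\mathbb Z$. Since $c$ and $c'$ are not isotopic and meet in two points, these slopes are Farey neighbors:
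\[
|(k-k')ss'\pm s'\pm s|=1 .
\]
But the left side is even if $k=k'$, and it is at least $ss'-s-s'\geq3$ otherwise.
\end{proof}

\subsection{Type $\Kl$}\label{sub:K}
We use the notation of Section~\ref{sub:descK}.

\begin{lemma}\label{lem:lk}
The integer $r$ is odd, so $r\geq3$. If $[c_n]$ is divisible by $s$ in $H_1(H)$, then
\[
2\lk(l_i,\gamma_n)\equiv\pm1\pmod{rs},\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}
The group $H_1(E)$ is generated by $[\gamma_0]$, $[\beta]$ and the class $z$ of the core of $Y$, with the single relation $2[\beta]=rz$. It is torsion-free because $E\subset\sphere$. Hence $r$ is odd, and $[l_i]=\pm[\beta]$ is divisible by $r$ in $H_1(E)$. Also $[c_n]=\pm2[\gamma_n]$ in $H_1(E)$.

The intersection number of two curves on $\partial H$ is the difference of their two linking numbers. As $l_i$ meets $c_n$ once,
\[
\pm1=\lk(l_i,c_n)-\lk(c_n,l_i)=\pm2\lk(l_i,\gamma_n)-\lk(c_n,l_i),
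\]
where in each term the first curve is pushed into $H$ and the second into $E$. The last term is divisible by $rs$.
\end{proof}

\begin{lemma}\label{lem:word}
There are a basis $x,y$ of $\pi_1(H)$ and integers $p,q\geq1$ such that $l_1,l_2$ represent conjugates of $x^p,y^q$, and $c_n$ represents a conjugate of
\[
w_n=g\,x^{s_n}\,h\,y^{t_n},\qquad s_n=s_0+pn,\quad t_n=t_0+qn .
\]
Here $g$ and $h$ are reduced words independent of $n$. The word $g$ is empty or begins with $x^{\pm1}$ and ends with $y^{\pm1}$, and $h$ is empty or begins with $y^{\pm1}$ and ends with $x^{\pm1}$.
\end{lemma}

\begin{proof}
Taking $s=1$ in Lemma~\ref{lem:lk} shows that $[l_i]\neq0$ in $H_1(H)$. By Theorem~\ref{thm:KO}, a disk cuts $H$ into two solid tori containing $l_1$ and $l_2$, respectively. Their cores, suitably oriented, give the basis $x,y$.

By \eqref{eq:twist}, the curve $c_n$ represents a conjugate of $g_0x^{pn}h_0y^{qn}$ for some $g_0,h_0$ independent of $n$. Write $g_0=y^{i}gx^{j}$ and $h_0=x^{k}hy^{l}$ with $g,h$ of the stated form, and put $s_0=j+k$ and $t_0=i+l$.
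\end{proof}

\begin{theorem}\label{thm:K}
In type $\Kl$, at most four of the annuli $A_n$ are not of type $4$-$1$. Hence, counting $A$, at most five non-characteristic annuli are not of type $4$-$1$.
\end{theorem}

\begin{proof}
Call $n$ \emph{exceptional} if $A_n$ is not of type $4$-$1$. By Lemma~\ref{lem:disk}, $w_n$ is then a power of a primitive element. If $s_nt_n\neq0$, then $w_n$ is a reduced cyclic word, and its syllables are $x^{s_n}$, $y^{t_n}$ and those of $g$ and $h$.

\smallskip
\emph{Case 1: $g$ or $h$ is non-empty.} That word has a syllable $x^e$ and a syllable $y^f$. If $n$ is exceptional and $s_nt_n\neq0$, then Lemma~\ref{lem:CMZ} gives $s_n=e$ or $t_n=f$. So every exceptional $n$ satisfies
\[
s_n\in\{0,e\}\quad\text{or}\quad t_n\in\{0,f\},
\]
and at most four integers do.

\smallskip
\emph{Case 2: $w_n=x^{s_n}y^{t_n}$.} By Lemma~\ref{lem:CMZ}, every exceptional $n$ lies in one of the sets
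\[
S=\{n:|s_n|\leq1\},\qquad T=\{n:|t_n|\leq1\}.
\]
Each consists of at most three consecutive integers. Suppose there are five exceptional integers. Then one of the two sets, by symmetry $T$, consists of three of them, so $T=\{m-1,m,m+1\}$ with $t_m=0$. The set $S$ contains two integers outside $T$. This forces $p\leq2$ and $m\notin S$. Thus $w_m=x^s$ with $|s|\geq2$.

Since $m$ is exceptional, $c_m$ lies on a solid torus $V\subset H$ as in Lemma~\ref{lem:disk}. The core of $V$ is a primitive class in $H_1(H)$ of which $[c_m]=s[x]$ is a multiple. So this class is $\pm[x]$, and $c_m$ winds $|s|$ times around $V$. It also winds twice around $\nbhd{M_m}$. Hence $V\cup\nbhd{M_m}$ is Seifert fibered over the disk, with the two cores as exceptional fibers. Its boundary torus is incompressible on this side, so it bounds a solid torus on the other. Therefore $V\cup\nbhd{M_m}$ is a torus knot exterior, and the two cores form a Hopf link \cite{Sei}.

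It follows that $\lk(x,\gamma_m)=\pm1$ and $\lk(l_1,\gamma_m)=\pm p$. By Lemma~\ref{lem:lk}, $rs$ divides $2p+1$ or $2p-1$. This is impossible, since $0<2p\pm1\leq5$ and $|rs|\geq6$.
\end{proof}

\end{document}
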